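\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\car}{car}
\newcommand{\NN}{\mathbb N}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{On the least Eliahou number and a conjecture of Eliahou and Fromentin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delgado showed that the Eliahou number of a numerical semigroup with three left primitives and even depth $q$ can be as small as $-q(q-2)/8$. We determine how small it can be for depth $q\ge4$ and $n\ge3$ left primitives, up to a factor that tends to $1$ as $q+n\to\infty$, with no restriction on the relative size of $q$ and $n$. For $n=3$ the minimum is asymptotic to $-q^2/4$. When $q=4$, or $q$ is even and at most $n$, we find the exact minimum and the whole set of values. In particular, the minimum for $q=4$ is $-\binom n3$, as conjectured by Eliahou and Fromentin.
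\end{abstract}

\maketitle

\section{Motivation}

Eliahou~\cite{eliahou} attached to each numerical semigroup $S$ an integer $\E(S)$ whose non-negativity implies that $S$ satisfies Wilf's conjecture~\cite{wilf}. He proved that $\E(S)\ge0$ whenever the depth $q$ of $S$ is at most~$3$. Delgado~\cite{delgado} then proved that every integer is the Eliahou number of infinitely many numerical semigroups. His main theorem gives, for each even $q$, a semigroup of depth $q$ with three left primitives and Eliahou number $-q(q-2)/8$.

It is natural to ask how far such a construction can go. Eliahou and Fromentin~\cite{EF} found semigroups of depth $4$ with $n$ left primitives and Eliahou number $-\binom n3$, and conjectured that this is the minimum. More examples are in~\cite{AM,bras}. The closest earlier work is that of Bacher~\cite{bacher}, who computed $\E(S)$ on a large class containing the families of~\cite{delgado,EF}, and proved that $\E(S)\ge0$ when $n\le2$. Svoray~\cite{svoray} recently showed that Wilf's conjecture has at most finitely many exceptions, none with $n\le4$, but this does not say how negative $\E(S)$ can be. To our knowledge, no lower bound matching a construction was known for $q\ge4$ and $n\ge3$.

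We prove such bounds. Write $-M(q,n)$ for the least Eliahou number of a numerical semigroup of depth $q$ with $n$ left primitives. Theorem~\ref{th:exact} states that
\[
M(q,n)=\binom{n+q-2}{q-1}-n\binom{n+q/2-2}{q/2-1}
\]
if $q=4$, and also if $q$ is even and $6\le q\le n$. The case $q=4$ is the conjecture of Eliahou and Fromentin. Theorem~\ref{th:asymptotic} covers the whole range $q\ge4$, $n\ge3$. It states that, as $q+n\to\infty$,
\[
M(q,n)\sim
\begin{cases}
\displaystyle \lceil q/n\rceil\binom{n-1+q-\lceil q/n\rceil}{n-1}&\text{if } q/n^2\to0,\\[3mm]
\displaystyle n\binom{n+q-1}{n-1}\max_{\beta>0}\,e^{-\beta/\kappa}\Bigl(\beta-\frac1{e^{1/\beta}-1}\Bigr)&\text{if } q/n^2\to\kappa,\ 0<\kappa<\infty,\\[3mm]
\displaystyle \frac{n-2}{2}\binom{n+q-2}{n-1}&\text{if } q/n^2\to\infty.
\end{cases}
\]
In particular $M(q,3)\sim q^2/4$, so Delgado's value is asymptotically half of the optimum.

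The semigroups that attain these values belong to Bacher's class. Our contribution is the proof that no numerical semigroup does better. We do not obtain the exact value of $M(q,n)$ for all pairs, and we do not settle Wilf's conjecture.

\subsection*{Structure of the paper}
Section~\ref{sec:notation} fixes the notation and writes $\E(S)$ as a sum over a diagram of factorizations. Section~\ref{sec:family} describes the extremal semigroups.

Two independent lower bounds for $\E(S)$ follow. Section~\ref{sec:carries} counts carries, which is efficient when the depth is large. Section~\ref{sec:paths} averages over paths in the diagram, which is efficient when there are many left primitives and gives the exact results. In Section~\ref{sec:asymptotic} we show that these two methods together cover the whole range.

An appendix contains a remark on the least genus for a given Eliahou number, and two questions.

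\section{Distinguished numbers and a diagram}\label{sec:notation}

\subsection{Terminology and notation}
Let $S\subseteq\NN=\{0,1,2,\dots\}$ be a numerical semigroup with multiplicity $m$ and conductor $c$. Its \emph{depth} is $q=\lceil c/m\rceil$, and we put $\rho=qm-c$, so that $0\le\rho<m$. We write $P$ for the set of \emph{primitives} (minimal generators), $L=\{s\in S\mid s<c\}$ for the set of \emph{left elements}, and $D_q$ for the set of non-primitive integers in $[c,c+m[$. The number of \emph{left primitives} is $n=|P\cap L|$. The \emph{Wilf number} and the \emph{Eliahou number} of $S$ are
\[
\W(S)=|P||L|-c,\qquad \E(S)=n|L|-q|D_q|+\rho .
\]
Wilf's conjecture asserts that $\W(S)\ge0$.

If $n\le1$, then $\E(S)=\rho\ge0$. From now on $n\ge2$, and hence $q\ge2$. We put $r=n-1$ and denote the left primitives by $m,g_1,\dots,g_r$. Since $|D_q|=m-(|P|-n)$, we have
\begin{equation}\label{eq:WE}
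\W(S)=\E(S)+(|P|-n)(|L|-q).
\end{equation}

The union of the monoid generated by $X$ with the integers from $u$ on is denoted $\langle X\rangle_u$. The fractional part of a real number $u$ is $\{u\}$, and $u_+=\max(u,0)$.

\subsection{Counting lattice points}
For $x\in\NN^r$, let $|x|=x_1+\dots+x_r$. The unit vectors are $e_1,\dots,e_r$. The numbers of points with $|x|=j$ and with $|x|\le j$ are, respectively,
\[
A(j)=\binom{r+j-1}{j}\qquad\text{and}\qquad V(j)=\binom{r+j}{j}.
\]
The sequence $A(j)$ is non-decreasing, and
\begin{equation}\label{eq:V}
\frac{V(j)}{V(j-1)}=1+\frac rj,\qquad \sum_{j=0}^h(h-j)A(j)=\sum_{j=0}^{h-1}V(j)=\frac hn\,V(h).
\end{equation}

\subsection{The diagram}
An element $s\in S$ is an \emph{Ap\'ery element} if $s-m\notin S$. There is one in each class modulo $m$, and all of them are smaller than $c+m$. Thus each is either a primitive greater than or equal to $c$, or of the form
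\[
w(x)=x_1g_1+\dots+x_rg_r,\qquad x\in\NN^r.
\]
Following Zhai~\cite{zhai}, we choose for each Ap\'ery element of the second kind the lexicographically least such~$x$. The set $N$ of chosen vectors is the \emph{diagram} of $S$. The \emph{height} of $x\in N$ is
\[
t(x)=\Bigl\lceil\frac{c-w(x)}m\Bigr\rceil=q-\Bigl\lfloor\frac{w(x)+\rho}m\Bigr\rfloor\ \ge 0.
\]

\begin{lemma}\label{lem:diagram}
If $x\in N$ and $0\le y\le x$ coordinatewise, then $y\in N$ and $t(y)\ge|x|-|y|$. The integers $w(x)$, $x\in N$, are pairwise incongruent modulo $m$. Moreover,
\[
|L|=\sum_{x\in N}t(x),\qquad |D_q|=|N|,\qquad \rho-\E(S)=\sum_{x\in N}\bigl(q-n\,t(x)\bigr).
\]
\end{lemma}
\begin{proof}
If $w(y)-m$ were in $S$, so would be $w(x)-m$. If $y'$ preceded $y$ and $w(y')=w(y)$, then $x-y+y'$ would precede $x$. Hence $y\in N$. As every $g_i$ exceeds $m$, we have $t(y)\ge t(x)+|x|-|y|$.

Distinct Ap\'ery elements are incongruent. The class of an Ap\'ery element $s$ contains $\lceil(c-s)/m\rceil$ left elements and one element of $[c,c+m[$. The latter is primitive exactly when $s$ is a primitive with $s\ge c$. The three formulas follow.
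\end{proof}

Since $t(0)=q$, every $x\in N$ satisfies $|x|\le q$.

\section{Semigroups with prescribed depth and number of left primitives}\label{sec:family}

For $2\le h\le q$ and $k=q+1-h$, define
\begin{equation}\label{eq:K}
K_h=(k-1)V(h)-n\sum_{l=1}^{k-1}V\bigl(\lfloor lh/k\rfloor\bigr),\qquad K(q,n)=\max_{2\le h\le q}K_h .
\end{equation}
We exhibit semigroups with Eliahou number $\tau-K_h$, for any $\tau\in\NN$. In Bacher's terminology they are collision-free and $h$-regular, so their Eliahou number can also be obtained from his formula~\cite[Section~4.1]{bacher}. We include the short computation. The parameter $\tau$ plays the same role as in~\cite{delgado}, and the use of $B_h$ sets comes from~\cite{EF}.

\subsection{Defining the semigroups $S_h(\tau,\mu)$}
A set of integers is a \emph{$B_h$ set} if a sum of $h$ of its elements determines the summands up to order. The same then holds for sums of $j$ elements, for each $j\le h$. The powers of $h+1$ are an example. Fix a $B_h$ set $\{\delta_1,\dots,\delta_r\}\subseteq\NN$ with $r$ elements and maximum $\delta$. Let $s=h\delta+\tau+2$, take any integer $\mu>h(s+\delta)$, and put
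\[
m=h\mu,\qquad g_i=(q+1)\mu-s-\delta_i,\qquad c=qm-\tau,\qquad S_h(\tau,\mu)=\langle m,g_1,\dots,g_r\rangle_c .
\]

\begin{lemma}\label{lem:family}
The semigroup $S_h(\tau,\mu)$ has multiplicity $m$, conductor $c$, depth $q$, and $\rho=\tau$. Its left primitives are $m,g_1,\dots,g_r$, and its diagram is $\{x\in\NN^r\mid |x|\le h\}$. If $1\le|x|=j\le h$, then
\[
t(x)=h-j+\lfloor(h-j)k/h\rfloor .
\]
\end{lemma}
\begin{proof}
We have $m<g_i<c$ and $\tau<m$. If $|x|>h$, then
\[
w(x)\ge(h+1)\bigl((q+1)\mu-s-\delta\bigr)>(q+1)m\ge c+m.
\]
If $|x|=j\le h$, then $w(x)=j(q+1)\mu-v(x)$, where $v(x)=js+\sum_i x_i\delta_i$ lies in $[0,\mu[$. Since $\sum_i x_i\delta_i<s$, the number $v(x)$ determines $j$ and $\sum_i x_i\delta_i$, and therefore $x$. Also $v(x)\ge\tau+2$ unless $x=0$.

So the $w(x)$ with $|x|\le h$ are smaller than $c+m$, pairwise incongruent modulo $\mu$, and not congruent to $c-1$ modulo $\mu$. It follows that $c-1$ is a gap, and that each element of $\langle m,g_1,\dots,g_r\rangle$ below $c+m$ has only one factorization in these generators. This proves all the assertions except the last.

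For $1\le j\le h$, we have
\[
\frac{c-w(x)}m=\frac{(h-j)(q+1)}h-1+\frac{v(x)-\tau}{m},
\]
and the last term is strictly between $0$ and $1/h$. Thus $t(x)=\lfloor(h-j)(q+1)/h\rfloor$, and $q+1=h+k$.
\end{proof}

\subsection{The Eliahou number of $S_h(\tau,\mu)$}

\begin{proposition}\label{prop:family}
We have $\E(S_h(\tau,\mu))=\tau-K_h$. Hence every integer greater than or equal to $-K(q,n)$ is the Eliahou number of infinitely many numerical semigroups of depth $q$ with $n$ left primitives.
\end{proposition}
\begin{proof}
The number $\lfloor(h-j)k/h\rfloor$ counts the $l\in\{0,\dots,k-1\}$ such that $j\le lh/k$. At $j=0$, the formula of Lemma~\ref{lem:family} exceeds $t(0)=q$ by one. By~\eqref{eq:V},
\[
|L|=\frac hnV(h)+\sum_{l=0}^{k-1}V\bigl(\lfloor lh/k\rfloor\bigr)-1 .
\]
As $V(0)=1$, $|D_q|=V(h)$ and $q-h=k-1$, the value of $\E$ follows. Different values of $\mu$ give different multiplicities.
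\end{proof}

\begin{example}\label{ex:uv}
Let $n=3$ and $q=uv$, with $u,v\ge2$. For $k=u$ we have $h=u(v-1)+1$ and $\lfloor lh/k\rfloor=l(v-1)$ for $l<k$. Then~\eqref{eq:K} gives $K_h=\binom u2\binom v2$. The choice $v=2$ yields Delgado's value $q(q-2)/8$, and the choice $u=v$ yields $q(\sqrt q-1)^2/4$.
\end{example}

\section{The Eliahou number is controlled by carries}\label{sec:carries}

We return to an arbitrary $S$. Put $a_i=g_i/m>1$, and define the \emph{carry} of $x\in N$ as
\[
\car(x)=\Bigl\lfloor\sum_{i=1}^r\{x_ia_i\}\Bigr\rfloor=\Bigl\lfloor\frac{w(x)}m\Bigr\rfloor-\sum_{i=1}^r\lfloor x_ia_i\rfloor .
\]

\subsection{Summing along lines}
Summation along the lines of the diagram is due to Zhai~\cite{zhai}, and Svoray applies it to the heights in~\cite[Lemma~2.6]{svoray}. In the form below all the terms are non-negative, which will allow us to enlarge the range of summation.

\begin{proposition}\label{prop:carry}
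$-\E(S)\le\sum_{x\in N}\car(x)$.
\end{proposition}
\begin{proof}
Fix $i$. The diagram is a disjoint union of lines $\{y,y+e_i,\dots,y+\ell e_i\}$ with $y_i=0$. On such a line,
\[
t\bigl(y+(\ell-j)e_i\bigr)\ge t(y+\ell e_i)+\lfloor ja_i\rfloor\ge\lfloor ja_i\rfloor\qquad(0\le j\le\ell).
\]
Summing over $j$ and over the lines, we get $|L|\ge\sum_{x\in N}\lfloor x_ia_i\rfloor$. We add these $r$ inequalities to $|L|=\sum_{x\in N}t(x)$ and obtain
\[
\E(S)\ge\rho+\sum_{x\in N}\Bigl(\sum_{i=1}^r\lfloor x_ia_i\rfloor-\Bigl\lfloor\frac{w(x)+\rho}m\Bigr\rfloor\Bigr).
\]
The difference $\lfloor(w(x)+\rho)/m\rfloor-\lfloor w(x)/m\rfloor$ is $1$ on $\rho$ classes modulo $m$, and $0$ on the others. By Lemma~\ref{lem:diagram}, its sum over $N$ is at most $\rho$.
\end{proof}

\subsection{The average carry}
The next lemma bounds the fractional parts $\{ya\}$ by a function that is increasing and symmetric on each block of a partition of $\NN$.

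\begin{lemma}\label{lem:blocks}
Let $a>1$ be real. There is a partition of $\NN$ into blocks $[z,z+\ell]$, with $\ell\ge1$ depending on the block, such that the function defined on each block by $\pi(z+j)=j/\ell$ satisfies
\[
\{ya\}<\pi(\lfloor ya\rfloor)\qquad\text{for every integer }y\ge1.
\]
\end{lemma}
\begin{proof}
If $a\ge2$, let the blocks end at $\lfloor a\rfloor,\lfloor2a\rfloor,\dots$. Then $\pi(\lfloor ya\rfloor)=1$.

Suppose that $a=1+b$ with $0<b<1$. For $i\ge0$, let $u_i$ be the largest integer with $u_ib<i+1$, so that $1\le u_0<u_1<\cdots$. Let the blocks end at the integers $u_i+i$. If $1\le y\le u_0$, then $\lfloor ya\rfloor=y$ and $\{ya\}=yb<y/u_0=\pi(y)$.

Any larger $y$ can be written as $u_{i-1}+j$, with $i\ge1$ and $1\le j\le\ell=u_i-u_{i-1}$. Then $\lfloor ya\rfloor=y+i$ lies in the block $[u_{i-1}+i,u_i+i]$, and
\[
\{ya\}-\pi(\lfloor ya\rfloor)=(u_{i-1}+j)b-i-j/\ell .
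\]
The right side is an affine function of $j$ that is negative at $j=0$ and at $j=\ell$.
\end{proof}

We use Harris' inequality~\cite{harris} in the following form. On a product of finite intervals with the uniform measure, if $f$ is non-decreasing and $g$ is non-increasing in each coordinate, then the mean of $fg$ is at most the product of the means. (It is Chebyshev's sum inequality, applied to one coordinate at a time.)

\begin{theorem}\label{th:half}
A numerical semigroup $S$ of depth $q$ with $n\ge2$ left primitives satisfies
\[
-\E(S)\le\frac{n-2}2\,V(q-1)=\frac{n-2}2\binom{n+q-2}{n-1}.
\]
\end{theorem}
\begin{proof}
Let $\pi_i$ be the function given by Lemma~\ref{lem:blocks} for $a_i$. For $z\in\NN^r$, put $\sigma(z)=\sum_i\pi_i(z_i)$, and let $\nu(z)$ be the number of integers strictly between $0$ and $\sigma(z)$.

The map $x\mapsto z=(\lfloor x_1a_1\rfloor,\dots,\lfloor x_ra_r\rfloor)$ is injective, because $a_i>1$. Let $x\in N$ have a positive carry. Then $x\neq0$, so $\sum_i\{x_ia_i\}<\sigma(z)$ and $\car(x)\le\nu(z)$. Moreover $|z|=\lfloor w(x)/m\rfloor-\car(x)\le q-1$. By Proposition~\ref{prop:carry},
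\[
-\E(S)\le\sum_{|z|\le q-1}\nu(z).
\]

The products of blocks partition $\NN^r$ into boxes. The central symmetry $z\mapsto z'$ of a box satisfies $\sigma(z')=r-\sigma(z)$, so $\nu(z)+\nu(z')\le r-1$. The mean of $\nu$ on each box is therefore at most $(r-1)/2$. On a box, $\nu$ is non-decreasing and the indicator function of $|z|\le q-1$ is non-increasing. By Harris' inequality, each box contributes at most $(r-1)/2$ times its number of points with $|z|\le q-1$. It remains to add over the boxes.
\end{proof}

\subsection{The $S_h(\tau,\mu)$ satisfy Wilf's conjecture}
This fact is a case of a theorem of Bacher~\cite[Section~4.2]{bacher}. It also follows from a criterion that makes no assumption on the structure of $S$.

\begin{corollary}\label{cor:wilf}
If $n\ge2$, then $\E(S)\ge-(n-2)(|L|-q)$. Consequently, $S$ satisfies Wilf's conjecture whenever at least $n-2$ of its primitives are greater than or equal to $c$.
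\end{corollary}
\begin{proof}
For $x\ne0$, the carry is smaller than the number of non-zero coordinates of $x$. Thus $\sum_x\car(x)$ is at most the number of pairs $(x,i)$ such that $x\in N$, $x_i>0$, and $i$ is not the least index with this property. Such a pair is determined by $i\in\{2,\dots,r\}$ and by $x-e_i$, which is a non-zero point of $N$ of positive height. There are at most $|L|-q$ such points. The second assertion follows from~\eqref{eq:WE}.
\end{proof}

In $S_h(\tau,\mu)$ we have $V(h)\le\mu$, since the numbers $v(x)$ are distinct. So there are $m-V(h)\ge V(h)\ge n$ primitives from $c$ on, and the corollary applies.

\section{The conjecture of Eliahou and Fromentin holds}\label{sec:paths}

\subsection{Averaging over paths}
We adapt the chain argument of Lubell~\cite{lubell} to the diagram. Let $x\in N$ and $h=|x|$. A \emph{path to $x$} is a sequence $0=y_0,y_1,\dots,y_h=x$ whose steps are unit vectors. Let $\varepsilon_j(x)$ be the mean of $t(y_j)-(h-j)$ over all the paths to $x$. By Lemma~\ref{lem:diagram}, it is a mean of non-negative integers. Define
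\begin{equation}\label{eq:Phi}
\Phi(x)=(q-h)V(h)-n\sum_{j=0}^hA(j)\,\varepsilon_j(x).
\end{equation}
Note that $\varepsilon_0(x)=q-h$, and that $\Phi(x)\le0$ when $h=0$ or $h=q$.

\begin{lemma}\label{lem:urn}
There is a probability distribution $p$ on $N$, with $p(x)\le1/A(|x|)$ for all $x$, such that
\[
\rho-\E(S)=\sum_{x\in N}p(x)\,\Phi(x).
\]
\end{lemma}
\begin{proof}
Consider P\'olya's urn, that is, the Markov chain $X_0=0,X_1,\dots$ on $\NN^r$ that moves from $y$ to $y+e_i$ with probability $(y_i+1)/(|y|+r)$. If $|x|=j$, each of the $j!/\prod_i x_i!$ paths to $x$ has probability $\prod_i x_i!\,/\,\bigl(r(r+1)\cdots(r+j-1)\bigr)$. Hence $X_j=x$ with probability $1/A(j)$.

Let $H$ be the last index with $X_H\in N$. By Lemma~\ref{lem:diagram}, $X_j\in N$ if and only if $j\le H$. Therefore $\rho-\E(S)$ is the expected value of
\[
\sum_{j=0}^HA(j)\bigl(q-n\,t(X_j)\bigr).
\]
Let $p(x)$ be the probability that $X_H=x$. For $x\in N$ with $|x|=h$, this event says that $X_h=x$ and $X_{h+1}\notin N$. So $p(x)\le1/A(h)$ and, conditionally on the event, all the paths to $x$ are equally likely. By~\eqref{eq:V}, the conditional expectation of the displayed sum is $\Phi(x)$.
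\end{proof}

\begin{proposition}\label{prop:lym}
With $d=\lceil q/n\rceil$, we have $-\E(S)\le d\,V(q-d)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:urn} and~\eqref{eq:Phi}, $-\E(S)\le\max_{0\le j\le q}jV(q-j)$. For $1\le j<q$, it follows from~\eqref{eq:V} that $(j+1)V(q-j-1)\le jV(q-j)$ if and only if $j\ge q/n$.
\end{proof}

\subsection{Reversing the paths}
Call $x\in N$ \emph{exceptional} if $w(x)\ge c+m-\rho$, and \emph{ordinary} otherwise. As $w(x)<c+m$, there are at most $\rho$ exceptional points. For $h\ge1$, put
\[
G(h)=V\bigl(\lfloor h/2\rfloor\bigr)+V\bigl(\lfloor(h-1)/2\rfloor\bigr),\qquad F(h)=V(h)-\frac n2\,G(h).
\]
The next proof pairs complementary summands. For sums of two primitives, and for $n=2$, the same pairing appears in~\cite[Section~2.2]{bacher}.

\begin{lemma}\label{lem:reverse}
Let $x\in N$ and $1\le h=|x|\le q-1$. Then
\[
\Phi(x)\le\begin{cases}(q-h)F(h)&\text{if $x$ is ordinary,}\\ V(h)+(q-h-1)F(h)&\text{if $x$ is exceptional.}\end{cases}
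\]
\end{lemma}
\begin{proof}
For $0\le y\le x$,
\[
t(y)+t(x-y)\ge\Bigl\lceil\frac{2c-w(x)}m\Bigr\rceil=q+\Bigl\lceil\frac{c-\rho-w(x)}m\Bigr\rceil .
\]
This is at least $q$ if $x$ is ordinary, and at least $q-1$ if $x$ is exceptional. The reversal $(y_j)\mapsto(x-y_{h-j})$ permutes the paths to $x$. Hence
\begin{equation}\label{eq:pair}
\varepsilon_j(x)+\varepsilon_{h-j}(x)\ge\eta\qquad(0\le j\le h),
\end{equation}
where $\eta=q-h$ in the first case and $\eta=q-h-1$ in the second. Since $A$ is non-decreasing and $\varepsilon_j(x)\ge0$,
\[
\sum_{j=0}^hA(j)\varepsilon_j(x)\ge\frac12\sum_{j=0}^hA\bigl(\min(j,h-j)\bigr)\bigl(\varepsilon_j(x)+\varepsilon_{h-j}(x)\bigr)\ge\frac\eta2\,G(h).
\]
Now substitute in~\eqref{eq:Phi}.
\end{proof}

\begin{lemma}\label{lem:F}
We have $F(1)=F(2)=0$ and $F(3)=\binom n3$. The quotient $F(h)/V(h)$ is non-decreasing in $h$.
\end{lemma}
\begin{proof}
The three values are direct computations. For $j\ge0$ we have $G(2j+1)=2V(j)$ and $G(2j+2)=V(j)+V(j+1)$. So
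\[
\frac{G(2j+2)}{G(2j+1)}=1+\frac r{2j+2},\qquad\frac{G(2j+3)}{G(2j+2)}=1+\frac r{2j+2+r}\le1+\frac r{2j+3}.
\]
By~\eqref{eq:V}, the quotient $G(h)/V(h)$ is non-increasing.
\end{proof}

\subsection{The least Eliahou number}
Suppose that
\begin{equation}\label{eq:goal}
\Phi(x)\le\begin{cases}F(q-1)&\text{for ordinary $x$,}\\F(q-1)+A(|x|)&\text{for exceptional $x$.}\end{cases}
\end{equation}
Since $p(x)A(|x|)\le1$, Lemma~\ref{lem:urn} then shows that $\rho-\E(S)$ is at most $F(q-1)$ plus the number of exceptional points. Thus~\eqref{eq:goal} implies $-\E(S)\le F(q-1)$.

\begin{proposition}\label{prop:six}
If $6\le q\le n$, then $-\E(S)\le F(q-1)$.
\end{proposition}
\begin{proof}
We check~\eqref{eq:goal}, which is clear if $h=|x|$ is $0$ or $q$. By Lemma~\ref{lem:F},
\[
\frac{F(q-1)}{V(q-1)}\ge\frac{F(5)}{V(5)}=1-\frac{60n}{(n+2)(n+3)(n+4)}\ge\frac12,
\]
because $(n+2)(n+3)(n+4)-120n=(n-6)(n^2+15n-4)$. As $q-1\le r$, we also have $V(j)\ge2V(j-1)$ for $1\le j\le q-1$. Let $1\le h\le q-1$ and $i=q-1-h$. Then
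\[
F(h)\le2^{-i}F(q-1),\qquad V(h-1)\le2^{-i-1}V(q-1)\le2^{-i}F(q-1).
\]
Since $V(h)=A(h)+V(h-1)$, the two bounds of Lemma~\ref{lem:reverse} are at most $(i+1)2^{-i}F(q-1)$ and $A(h)+(i+1)2^{-i}F(q-1)$, respectively. Finally, $i+1\le2^i$.
\end{proof}

\begin{proposition}\label{prop:four}
If $q=4$, then $\E(S)\ge-\binom n3$.
\end{proposition}
\begin{proof}
By Theorem~\ref{th:half} we may assume that $n\ge3$. Ordinary points satisfy~\eqref{eq:goal}, by Lemmas~\ref{lem:reverse} and~\ref{lem:F}. Let $x$ be exceptional. Then $w(x)>c$, so $|x|\in\{2,3,4\}$.

If $|x|=4$, then $\Phi(x)\le0$. If $|x|=2$, then $\varepsilon_0(x)=2$ and, by~\eqref{eq:pair}, $\varepsilon_1(x)\ge1/2$. Hence
\[
\Phi(x)\le2V(2)-2n-\frac{nr}2=\frac{nr}2=A(2).
\]
If $|x|=3$, then $\varepsilon_0(x)=1$ and
\[
\Phi(x)\le V(3)-n-nr\,\varepsilon_1(x)=\binom n3+nr\bigl(1-\varepsilon_1(x)\bigr).
\]
Here $\varepsilon_1(x)$ is the mean of three non-negative integers, one for each summand of $w(x)$. If it is not zero, then $nr(1-\varepsilon_1(x))\le2nr/3\le nr(n+1)/6=A(3)$.

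So~\eqref{eq:goal} can fail only at exceptional points with $|x|=3$ and $\varepsilon_1(x)=0$. If there is no such point, we are done. At such a point it fails by at most $nr-A(3)=n(n-1)(5-n)/6\le2$. As $p$ has total mass $1$, it suffices to prove that there are then at most $\rho-2$ exceptional points.

Let $x$ be such a point. The three summands of $w(x)$ have height $2$, so each is at least $c-2m$. From $3(c-2m)\le w(x)<c+m$ we get $\rho>m/2$, and hence $3m\in[c-\rho,c[$. Let $y\le x$ with $|y|=2$. Then $w(y)\ge2c-4m=c-\rho$ and $t(y)\ge1$, so $w(y)\in[c-\rho,c[$ as well. The same interval contains $w(x')-m$ for every exceptional $x'$. The points $0$ and $y$ are ordinary, so by Lemma~\ref{lem:diagram} all these integers are distinct. This leaves room for at most $\rho-2$ exceptional points.
\end{proof}

\begin{theorem}\label{th:exact}
Let $n\ge3$, and suppose that $q=4$, or that $q$ is even and $6\le q\le n$. Then
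\[
M(q,n)=\binom{n+q-2}{q-1}-n\binom{n+q/2-2}{q/2-1}.
\]
The Eliahou numbers of the numerical semigroups of depth $q$ with $n$ left primitives are exactly the integers greater than or equal to $-M(q,n)$, and each of them occurs infinitely often.
\end{theorem}
\begin{proof}
For even $q$, both $F(q-1)$ and $K_{q-1}$ are equal to $V(q-1)-nV(q/2-1)$. Apply Propositions~\ref{prop:family}, \ref{prop:six} and~\ref{prop:four}.
\end{proof}

For instance, $M(6,6)=126$, $M(6,7)=266$ and $M(8,8)=2472$.

\begin{remark}
Eliahou and Fromentin~\cite{EF} also proposed a more precise conjecture, which would give $\E(S)-\rho\ge-\binom n3$ for $q=4$. That version is false. The semigroup $\langle14,17,18\rangle_{44}$ has $q=4$, $n=3$, $|L|=11$ and $|D_q|=10$, so $\E(S)-\rho=-7$.
\end{remark}

\section{The semigroups $S_h(0,\mu)$ are asymptotically optimal}\label{sec:asymptotic}

We shall see that Proposition~\ref{prop:lym} is asymptotically sharp when $q/n^2\to0$, and that Theorem~\ref{th:half} is so when $q/n^2\to\infty$. In between, a second estimate of the carries is needed.

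\subsection{The intermediate range}
For $\beta>0$, let
\[
\gamma(\beta)=\int_0^\infty\{\beta u\}e^{-u}\,du=\beta-\sum_{l\ge1}e^{-l/\beta}=\beta-\frac1{e^{1/\beta}-1},
\]
and let $\gamma(0)=0$. With $v=1/(2\beta)$ we have $\gamma'(\beta)=1-(v/\sinh v)^2$. Thus $\gamma$ is increasing and concave, and $0\le\gamma\le1$.

We need a lattice point estimate of a classical kind.

\begin{lemma}\label{lem:count}
Let $d\ge1$, let $\alpha_1,\dots,\alpha_d$ be real numbers between $1$ and $2$, and let $U$ be real. The number of $y\in\NN^d$ with $\sum_j\alpha_jy_j\le U$ is at most
\[
\frac{\bigl(U+1+\frac12\sum_j\alpha_j\bigr)_+^d}{d!\,\alpha_1\cdots\alpha_d}.
\]
\end{lemma}
\begin{proof}
For $d=1$ and $U\ge0$, the number is at most $(U+\alpha_1)/\alpha_1$, and $\alpha_1\le1+\alpha_1/2$. For $d\ge2$ the function $u_+^{d-1}$ is convex, so its value at the midpoint of an interval is at most its mean on that interval. Hence, for real $T$ and $\alpha>0$,
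\[
\sum_{y\ge0}(T-\alpha y)_+^{d-1}\le\frac1\alpha\int_{-\infty}^{T+\alpha/2}u_+^{d-1}\,du=\frac{(T+\alpha/2)_+^d}{d\alpha}.
\]
The result follows by induction, summing over the last coordinate.
\end{proof}

\begin{proposition}\label{prop:middle}
Let $n\ge3$. There is a real number $\Lambda$, with $0\le\Lambda\le r$, such that, for $Q=q+2+r/2+\Lambda$,
\[
-\E(S)\le\frac{r^2}{r-1}\cdot\frac{Q^r}{r!}\,e^{-\Lambda}\left(\gamma\Bigl(\frac{\Lambda Q}{r(r-1)}\Bigr)+\frac{2\Lambda}r\right).
\]
\end{proposition}
\begin{proof}
Put $\alpha_i=\min(a_i,2)$, $b_i=\alpha_i-1$, $\Lambda=\sum_i\log\alpha_i$ and $\lambda=(r-1)/Q$. Since $b_i/2\le b_i/\alpha_i\le\log\alpha_i$,
\begin{equation}\label{eq:b}
\sum_i b_i\le2\Lambda,\qquad\sum_i b_i/\alpha_i\le\Lambda .
\end{equation}
Every $x\in N$ satisfies $\sum_j\alpha_jx_j\le q+1$. Fix $i$ and an integer $y\ge1$. By Lemma~\ref{lem:count} and~\eqref{eq:b}, the number of $x\in N$ with $x_i=y$ is at most
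\[
\frac{\alpha_ie^{-\Lambda}}{(r-1)!}\,(Q-\alpha_iy)_+^{r-1}\le\frac{\alpha_ie^{-\Lambda}Q^{r-1}}{(r-1)!}\,e^{-\lambda\alpha_iy}.
\]
For real $u$ with $y-1\le u\le y$, we have $\{ya_i\}\le\{ub_i\}+b_i$. Indeed, either $b_i=1$, or $\{ya_i\}=\{yb_i\}\le\{ub_i\}+(y-u)b_i$. Therefore
\[
\sum_{y\ge1}\{ya_i\}e^{-\lambda\alpha_iy}\le\int_0^\infty\bigl(\{ub_i\}+b_i\bigr)e^{-\lambda\alpha_iu}\,du=\frac1{\lambda\alpha_i}\left(\gamma\Bigl(\frac{b_i}{\lambda\alpha_i}\Bigr)+b_i\right).
\]
Using Proposition~\ref{prop:carry}, we get
\[
-\E(S)\le\sum_{i=1}^r\sum_{x\in N}\{x_ia_i\}\le\frac{Q^re^{-\Lambda}}{(r-1)\,(r-1)!}\sum_{i=1}^r\left(\gamma\Bigl(\frac{b_i}{\lambda\alpha_i}\Bigr)+b_i\right).
\]
As $\gamma$ is concave and increasing, \eqref{eq:b} shows that the last sum is at most $r\gamma(\Lambda/(\lambda r))+2\Lambda$.
\end{proof}

\subsection{The whole range}
Replacing $l$ by $k-l$ in~\eqref{eq:K}, and using~\eqref{eq:V}, we can write
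\begin{equation}\label{eq:Kratio}
\frac{K_h}{V(h)}=k-1-n\sum_{l=1}^{k-1}R_l,\qquad R_l=\frac{V(h-\lceil lh/k\rceil)}{V(h)}\le\Bigl(\frac h{r+h}\Bigr)^{\lceil lh/k\rceil}.
\end{equation}

\begin{theorem}\label{th:asymptotic}
Let $q\ge4$ and $n\ge3$. Then $M(q,n)\sim K(q,n)$ as $q+n\to\infty$. More precisely, both numbers are asymptotic to
\begin{enumerate}
\item[(a)] $d\,V(q-d)$, where $d=\lceil q/n\rceil$, if $q/n^2\to0$;
\item[(b)] $nV(q)\max_{\beta>0}e^{-\beta/\kappa}\gamma(\beta)$, if $q/n^2\to\kappa$ with $0<\kappa<\infty$;
\item[(c)] $\frac{n-2}2V(q-1)$, if $q/n^2\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Every sequence of pairs with $q+n\to\infty$ has a subsequence of one of the three kinds, so it suffices to prove (a), (b) and (c). By Proposition~\ref{prop:family}, $K(q,n)\le M(q,n)$. In each case we therefore need an upper bound for $M(q,n)$ and a suitable value of $h$.

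\smallskip
(a) Here $n\to\infty$. The upper bound is Proposition~\ref{prop:lym}. Take $h=q-d$, so that $k=d+1$. By~\eqref{eq:Kratio}, we must show that $(n/d)\sum_l R_l\to0$.

If $q\le n$, then $k=2$ and $3\le h\le r$. Thus $h/(r+h)\le\min(h/n,1/2)$, and
\[
nR_1\le n\,(h/n)^2\,2^{2-h/2}=O(1/n).
\]
If $q>n\ge4$, then $k\le3q/n$, $h\ge q/2$ and $r+h\le2q$. So $R_l\le e^{-lX}$, where $X=nr/(12q)\to\infty$. As $n/d\le n^2/q\le24X$, we get $(n/d)\sum_l R_l\le24X/(e^X-1)\to0$.

\smallskip
(b) Again $n\to\infty$. Both $V(q)$ and $(q+2+r/2)^r/r!$ are equal to $(q^r/r!)\exp\bigl(r^2/(2q)+o(1)\bigr)$. In Proposition~\ref{prop:middle} we have $Q^r\le(q+2+r/2)^re^{r\Lambda/q}$, with $r/q\to0$. Also $Q/(r(r-1))\to\kappa$, uniformly in $\Lambda$. Hence, for each fixed $\eta$ with $0<\eta<1$, we eventually have
\[
\frac{M(q,n)}{nV(q)}\le(1+\eta)\sup_{\Lambda\ge0}e^{-(1-\eta)\Lambda}\Bigl(\gamma\bigl((1+\eta)\kappa\Lambda\bigr)+\eta\Lambda\Bigr).
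\]
Since $\gamma$ is bounded and continuous, the right side tends to $\max_{\beta>0}e^{-\beta/\kappa}\gamma(\beta)$ as $\eta\to0$.

Conversely, fix $\beta>0$ and take $k=\lceil\beta n\rceil$, $h=q+1-k$. By~\eqref{eq:V}, $V(h)/V(q)\to e^{-\beta/\kappa}$, and $R_l\to e^{-l/\beta}$ for each $l$. By~\eqref{eq:Kratio}, eventually $R_l\le e^{-l/(2\beta)}$ for all $l$. Dominated convergence gives $K_h/(nV(q))\to e^{-\beta/\kappa}\gamma(\beta)$.

\smallskip
(c) The upper bound is Theorem~\ref{th:half}. Regard $V(u)=\prod_{i=1}^r(1+u/i)$ as a function of a real variable $u\ge0$. It is increasing and convex, and
\begin{equation}\label{eq:shift}
V(u-v)\ge(1-rv/u)\,V(u)\qquad(0\le v<u).
\end{equation}
Take $k=\lceil\sqrt q\,\rceil$, $h=q+1-k$ and $\theta=h/k$. By convexity, $V(l\theta)$ is at most the mean of $V$ on the interval of length $\theta$ centred at $l\theta$. Hence
\[
\sum_{l=1}^{k-1}V(\lfloor l\theta\rfloor)\le\frac1\theta\int_0^{h-\theta/2}V(u)\,du\le\frac1\theta\int_0^hV(u)\,du-\frac12V(h-\theta/2).
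\]
The last integral is at most $\sum_{j=0}^hV(j)=(1+h/n)V(h)$. From~\eqref{eq:K} and~\eqref{eq:shift}, we obtain
\[
K_h\ge V(h)\Bigl(\frac{n-2}2-\frac{nk}h-\frac{nr}{4k}\Bigr),\qquad V(h)\ge\Bigl(1-\frac{rk}{q-1}\Bigr)V(q-1).
\]
As $n\le3(n-2)$, this gives $K_h\ge\bigl(1-O(n/\sqrt q)\bigr)\frac{n-2}2V(q-1)$.
\end{proof}

We record the cases in which one of the parameters is fixed. The last assertion uses the error term found in the proof of~(c).

\begin{corollary}
For fixed $q\ge4$, we have $M(q,n)\sim n^{q-1}/(q-1)!$. For fixed $n\ge3$, we have $M(q,n)\sim\frac{n-2}{2\,(n-1)!}\,q^{n-1}$. Moreover,
\[
\frac{q^2}4-O(q^{3/2})\le M(q,3)\le\frac{q(q+1)}4 .
\]
\end{corollary}

\appendix
\section{A remark on the genus, and two questions}

Delgado~\cite{delgado} asked for the least genus $c-|L|$ of a numerical semigroup with Eliahou number $-z$, and gave an upper bound of order $z^{3/2}$. The true order is linear. To see this it suffices to use dense $B_3$ sets in the construction of depth~$4$. By a theorem of Bose and Chowla~\cite{BC}, for each prime $p$ there is a $B_3$ set of $p$ integers in $[1,p^3]$.

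\begin{proposition}
There is an absolute constant $C$ such that, for every integer $z\ge1$, the least genus of a numerical semigroup with Eliahou number $-z$ lies between $z$ and $Cz$.
\end{proposition}
\begin{proof}
If $\E(S)=-z$, then $z\le qm-\rho-|L|=c-|L|$. For the upper bound, let $n$ be least such that $\binom n3\ge z$, so that $n^3=O(z)$. Take $q=4$, $h=3$ and $\tau=\binom n3-z$. By the Bose--Chowla theorem and Bertrand's postulate, the $B_3$ set of Section~\ref{sec:family} can be chosen with $\delta\le8n^3$. The least admissible $\mu$ is then $O(z)$. The semigroup $S_3(\tau,\mu)$ has Eliahou number $-z$ and genus less than $12\mu$.
\end{proof}

The equality $M(q,n)=K(q,n)$ does not hold for all pairs. Indeed $K(5,3)=0$, whereas the semigroup $\langle19,26,27\rangle_{90}$ (see~\cite{bras}) has depth $5$ and Eliahou number $3\cdot23-5\cdot15+5=-1$.

\begin{question}
What is the exact value of $M(5,n)$?
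\end{question}

\begin{question}
Is $M(q,3)\le q(\sqrt q-1)^2/4$ for every $q$? By Example~\ref{ex:uv}, this bound would be attained whenever $q\ge4$ is a square.
\end{question}

\end{document}
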